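\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Var}{\mathrm{Var}}

\title{On the Inequalities of Feige and Gr\"unbaum for Lorentzian Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A log-concave random variable $S$ on the integers satisfies $\P(S<\E[S]+1)\geq 1/e$. We study this inequality in arbitrary dimension. Let $S=\sum_i a_iX_i$, where $a_i\in[0,1]$ and $X$ is a Lorentzian (strongly log-concave) random vector of degree $r$, such as a random basis of a matroid of rank $r$. We prove that
$$ \P(S<\E[S]+\delta) $$
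is bounded below uniformly in $X$ and $a$ if and only if the slack $\delta$ is at least a positive power of $r$. The optimal bound tends to $1/e$ when $r^{1/6}\ll\delta\ll r^{1/2}$. We also find the exact threshold for log-concavity of $S$. If its standard deviation is much larger than $r^{1/6}$, all limit laws are log-concave. Below $r^{1/6}$ they can be bimodal, and at still smaller scales every law on the line is a limit.
\end{abstract}

\vskip5mm
\noindent
{\bf Keywords:} Feige's inequality, Gr\"unbaum's inequality, Small deviations, Log-concave, Lorentzian polynomials, Matroids.

\section{Introduction}

Feige \cite{FEI} conjectured that a sum $S$ of independent non-negative random variables with means at most $1$ satisfies
\begin{equation}\label{feige}
\P(S<\E[S]+1)\geq \frac1e .
\end{equation}
Alqasem, Aravinda, Marsiglietti and Melbourne \cite{AAMM} proved \eqref{feige} for every log-concave random variable on $\Z$. The conjecture itself has since been settled by Fu, Han, Wang, Yan, Zhang and Zhou \cite{FHW} and by Nie and Wei \cite{NW}, and Ling \cite{L} has proved the more general conjecture of Samuels.

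The theorem of \cite{AAMM} is a discrete version of Gr\"unbaum's inequality \cite{Gr}, which says that $\P(S\leq\E[S])\geq 1/e$ when $S$ has a log-concave density. Gr\"unbaum's inequality applies to every linear functional of a log-concave random vector in any dimension, because such functionals are again log-concave. So does Borell's lemma \cite{Bo}, by which they have exponential tails at the scale of their mean absolute deviation. Our goal is to determine what remains of these three facts on $\Z^d$.

We use the notion of log-concavity developed by Gurvits \cite{Gu}, by Anari, Liu, Oveis Gharan and Vinzant \cite{AOV}, \cite{ALOV}, and by Br\"and\'en and Huh \cite{BH}. Recall that a homogeneous polynomial with non-negative coefficients is \emph{Lorentzian} if it and all its non-zero partial derivatives, of every order, are log-concave on the positive orthant. Let $\N=\{0,1,\dots\}$, and let $X$ be a random vector in $\N^d$ with $X_1+\dots+X_d=r\geq1$ and probability mass function $\mu$. We say that $X$ is \emph{Lorentzian of degree $r$} if $\sum_\alpha\mu(\alpha)z^\alpha$ is Lorentzian, and \emph{denormalized Lorentzian} if $\sum_\alpha\mu(\alpha)z^\alpha/\alpha!$ is Lorentzian. The first class contains the uniform distribution on the bases of any matroid and all homogeneous strongly Rayleigh measures. The second class contains the first, as well as the distributions proportional to mixed volumes of convex bodies. For $d=2$ it corresponds to all log-concave distributions on $\{0,\dots,r\}$.

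A \emph{linear statistic} of $X$ is a sum
$$ S=\sum_{i=1}^d a_iX_i, \qquad a_1,\dots,a_d\in[0,1]. $$
If the weights belong to $\{0,1\}$, then $S$ is log-concave and \eqref{feige} holds by \cite{AAMM}. For general weights $S$ need not be log-concave. The concentration inequalities for Lorentzian distributions (see \cite{CGM}) then give \eqref{feige} only with a slack of order $\sqrt r$ in place of $1$. Our first result shows that any power of $r$ suffices for a constant lower bound. Write $\|T\|_\psi=\inf\{\lambda>0:\E[e^{|T|/\lambda}]\leq2\}$.

\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. Let $S$ be a linear statistic of a denormalized Lorentzian random vector of degree $r$, in any dimension. Then, for every integer $k\geq1$,
\begin{equation}\label{borell}
\|S-\E[S]\|_\psi\leq K^k\left(\E|S-\E[S]|+r^{1/k}\right)
\end{equation}
and
\begin{equation}\label{small}
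\P\left(S<\E[S]+r^{1/k}\right)\geq \frac{1}{32K^{2k}}.
\end{equation}
\end{theorem}

Above the scale $r^{1/6}$, we recover log-concavity itself, and with it the constant $1/e$.

\begin{theorem}\label{limit}
For each $n$, let $S_n$ be a linear statistic of a Lorentzian random vector of degree $r_n$, in any dimension, and let $\sigma_n^2=\Var(S_n)$. If $\sigma_n/r_n^{1/6}\to\infty$, then every subsequential limit in distribution of $(S_n-\E[S_n])/\sigma_n$ has a log-concave density, mean $0$ and variance $1$. In particular,
$$ \liminf_{n\to\infty}\P(S_n<\E[S_n])\geq\frac1e. $$
\end{theorem}

One might expect that the degree plays no role in these theorems, since the weights are at most $1$ and rounding effects should be invisible once $\sigma_n\to\infty$. For comparison, strongly Rayleigh vectors of fixed dimension, normalized by their largest standard deviation, have only Gaussian limits \cite{MS}. For Lorentzian vectors this expectation is false.

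\begin{theorem}\label{universal}
\begin{enumerate}
\item For every probability measure $\nu$ on $\R$, there are linear statistics $S_n$ of Lorentzian random vectors and numbers $s_n\in\R$, $L_n\to\infty$, such that $(S_n-s_n)/L_n$ converges in distribution to $\nu$. If $\nu$ has compact support, all moments converge as well.
\item For every $\eta>0$ there is $\theta>0$ such that, for all large $r$, some linear statistic of a Lorentzian random vector of degree $r$ satisfies
$$ \P(S<\E[S]+r^{\theta})<\eta. $$
\item If $\sigma_r\to\infty$ and $\sigma_r/r^{1/6}\to0$, there are linear statistics $S_r$ of Lorentzian random vectors of degree $r$ in $\N^4$ such that $\Var(S_r)/\sigma_r^2\to1$ and $(S_r-\E[S_r])/\sigma_r$ converges to a law with a bimodal density.
\end{enumerate}
\end{theorem}

Thus the exponent $1/6$ in Theorem \ref{limit} is optimal, and Borell's lemma has no dimension-free version with a bounded additive error. By polarization \cite[Proposition 3.1]{BH}, all these examples can also be realized on the discrete cube, in a larger dimension.

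Let $c(r,\delta)$ be the infimum of $\P(S<\E[S]+\delta)$ over all linear statistics of Lorentzian random vectors of degree $r$. The three theorems together determine for which slacks an inequality of Feige's type holds.

\begin{corollary}\label{dichotomy}
Let $\delta_r\geq1$. Then
$$ \liminf_{r\to\infty}c(r,\delta_r)>0 \quad\Longleftrightarrow\quad \liminf_{r\to\infty}\frac{\log\delta_r}{\log r}>0. $$
If $\delta_r/r^{1/6}\to\infty$ and $\delta_r/r^{1/2}\to0$, then $c(r,\delta_r)\to1/e$.
\end{corollary}

If $I$ is a uniformly chosen independent set of a matroid of rank $r$, then $(r-|I|,1_I)$ is denormalized Lorentzian, being a translate of a Lorentzian vector \cite{ALOV}, \cite{BH}. We therefore obtain a weighted counterpart of the statement about forests in \cite{AAMM}.

\begin{corollary}
Assign weights in $[0,1]$ to the elements of a matroid of rank $r$. For every $\varepsilon>0$, the proportion of bases whose weight is less than the average plus $r^\varepsilon$ is at least a positive constant depending only on $\varepsilon$. The same holds for independent sets. For bases and $\varepsilon>1/6$, the proportion is at least $1/e-o(1)$ as $r\to\infty$.
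\end{corollary}

Two questions are left open. Our counterexamples are not uniform distributions on the bases of a matroid, and we do not know whether a bounded slack suffices for those. Also, while $1/6$ is the exact exponent for log-concavity, we do not know whether it is the least exponent of the slack that gives the constant $1/e$.

The proofs of the three theorems rest on one explicit family of Lorentzian discrete Gaussians. It reduces the dimension to a bounded one at the cost of a small noise, and it also produces the counterexamples.

The article is organized as follows. In Section \ref{sec-main}, we introduce this family and prove Theorem \ref{main}. In Section \ref{sec-limit}, we prove Theorem \ref{limit}. In Section \ref{sec-sharp}, we prove Theorem \ref{universal} and Corollary \ref{dichotomy}.

\section{Proof of Theorem \ref{main}}\label{sec-main}

The plan is to prove \eqref{borell} first with a constant depending on the dimension, and then to reduce the dimension to $k+1$. We begin by recalling the facts that we need.

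For $\alpha\in\Z^d$, write $|\alpha|=\sum_i\alpha_i$. Let $\cL_d$ be the set of finitely supported functions $c\colon\Z^d\to[0,\infty)$ having a translate $\tilde c$, supported in $\N^d$, for which $\sum\tilde c(\alpha)z^\alpha/\alpha!$ is Lorentzian. The following facts are contained in \cite[Theorems 2.10, 2.25, 2.30 and Corollaries 3.7, 3.8]{BH} and \cite[Section 4]{BLP}.

\begin{enumerate}
\item[(L1)] The mass function of a Lorentzian random vector belongs to $\cL_d$.
\item[(L2)] The classes $\cL_d$ are preserved by convolution, by multiplication by $e^{\langle\theta,\alpha\rangle}$, by appending a coordinate equal to zero, by restriction to a slice $\{\alpha_i=j\}$, and by pushing forward under the map that replaces two coordinates by their sum.
\item[(L3)] The members of $\cL_2$ are log-concave sequences with contiguous support. Hence, by (L2), so are the one-coordinate marginals of members of $\cL_d$.
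\item[(L4)] If $c\in\cL_d$, then every matrix $(c(\alpha+e_i+e_j))_{i,j}$ has at most one positive eigenvalue. Conversely, if $c>0$ on $\{\alpha\in\N^d:|\alpha|=r\}$ and these matrices have at most one positive eigenvalue for all $\alpha\in\N^d$ with $|\alpha|=r-2$, then $\sum_{\alpha\in\N^d,|\alpha|=r}c(\alpha)z^\alpha/\alpha!$ is Lorentzian.
\end{enumerate}

For $x\in(-1,1)$, define $\varphi(x)=(x^p/\sqrt p)_{p\geq1}\in\ell^2$, so that
$$ \langle\varphi(x),\varphi(x')\rangle=-\log(1-xx'). $$

\begin{lemma}\label{kernel}
Let $x_1,\dots,x_d\in(-1,1)$, and let $\omega$ be a non-zero finite positive measure on $[-1,1]$. For $\beta\in\Z^d$, set
$$ W(\beta)=\exp\Big(-\frac12\Big\|\sum_i\beta_i\varphi(x_i)\Big\|^2\Big)\int\prod_i(1-x_iy)^{\beta_i}\,\omega(dy). $$
Then, for every $m\in\N^d$, the polynomial $\sum_{\alpha\in\N^d,|\alpha|=|m|}W(\alpha-m)z^\alpha/\alpha!$ is Lorentzian.
\end{lemma}

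\begin{proof}
Fix $\beta$. Expanding the squared norm, we find positive numbers $D_i$ and a probability measure $\omega'$ on $[-1,1]$ such that $W(\beta+e_i+e_j)=D_iD_jM(x_i,x_j)$, where
$$ M(x,x')=(1-xx')\int(1-xy)(1-x'y)\,\omega'(dy). $$
Let $u$ and $v$ be the first two moments of $\omega'$, so that $u^2\leq v\leq1$. Then
$$ M(x,x')=(1-ux)(1-ux')-xx'\left[(1-v+u^2)-u(x+x')+vxx'\right]. $$
The bracket is a positive semidefinite kernel, since its $2\times2$ coefficient matrix has non-negative diagonal and determinant $(1-v)(v-u^2)\geq0$. Thus $(M(x_i,x_j))_{i,j}$ has at most one positive eigenvalue, and (L4) applies.
\end{proof}

\begin{lemma}\label{transfer}
Let $X$ be denormalized Lorentzian of degree $r$ in $\N^d$. Let $x_1,\dots,x_d$ and $y_0,\dots,y_k$ belong to $(-1,1)$, and let $h\in\ell^2$. For $\gamma\in\Z^{k+1}$ with $|\gamma|=r$, set
$$ c(\gamma)=\E\Big[\exp\Big(-\frac12\Big\|\sum_{j=0}^k\gamma_j\varphi(y_j)-\sum_{i=1}^dX_i\varphi(x_i)+h\Big\|^2\Big)\Big]. $$
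Then, for every integer $N\geq r$, the restriction of $c$ to $\{\min_j\gamma_j\geq-N\}$ belongs to $\cL_{k+1}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{kernel} to the points $x_1,\dots,x_d,y_0,\dots,y_k$ with $\omega=\delta_0$. The restriction of $W$ to $\{|\beta|=0,\ \min_i\beta_i\geq-N\}$ belongs to $\cL_{d+k+1}$. Adding $h$ inside the norm multiplies $W$ by the exponential of an affine function. Now convolve with the mass function of $(X,0)$, and restrict to the slice where the first $d$ coordinates vanish. The result is the function in the statement, and (L2) applies.
\end{proof}

The next lemma is proved by removing one variable at a time, as in the capacity bounds of \cite{Gu} and \cite{BLP}. In the rest of this section, $C$ denotes an absolute constant that may change from line to line. We use that $\|\cdot\|_\psi$ is a norm, and that $\E[e^{|T|}]\leq C$ implies $\|T\|_\psi\leq C$ by Jensen's inequality.

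\begin{lemma}\label{fixed}
There is an absolute constant $K_0$ such that, if $X$ has its mass function in $\cL_d$ and $S=\langle a,X\rangle$ with $a\in[0,1]^d$, then
$$ \|S-\E[S]\|_\psi\leq K_0^d\left(1+\E|S-\E[S]|\right). $$
\end{lemma}

\begin{proof}
Let $\kappa_d$ be the best constant in dimension $d$. Since $\kappa_1=0$, it is enough to show that $\kappa_d\leq C(1+\kappa_{d-1})$.

Put $T=S-\E[S]$, $\rho=\E|T|$ and $p_j=\P(X_d=j)$. By (L3), $(p_j)$ is log-concave. Let $M=p_{j_0}$ be its maximum. If $m=\lceil e/M\rceil\leq4/M$, then $p_{j_0\pm m}\leq M/e$, because the total mass is $1$. Log-concavity then gives
\begin{equation}\label{decay}
p_j\leq eM\exp(-M|j-j_0|/4), \qquad j\in\Z.
\end{equation}

Assume first that $M>1/100$. Then $\|X_d-\E[X_d]\|_\psi\leq C$. The variable $S+(a_{d-1}-a_d)X_d$ is a linear statistic of $(X_1,\dots,X_{d-2},X_{d-1}+X_d)$. By (L2), we obtain $\|T\|_\psi\leq\kappa_{d-1}(1+\rho+C)+C$, as required.

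Assume now that $M\leq1/100$. Call $j$ \emph{good} if $p_j\geq10^{-5}M$ and $\E[|T|\mid X_d=j]\leq10\rho$. By \eqref{decay}, the indices violating the first condition have total mass at most
$$ \sum_j\sqrt{10^{-5}Mp_j}\leq\sqrt{10^{-5}e}\,(M+16)<\frac1{10}. $$
By Markov's inequality, those violating the second have mass at most $1/10$. Hence there are at least $4/(5M)$ good indices. We can therefore choose good $j_1<j_2<j_3$ with gaps at least $1/(3M)$. By \eqref{decay}, they lie within $C/M$ of $j_0$.

By (L2), the definition of $\kappa_{d-1}$ applies to each slice. So, with $\lambda=C(1+\kappa_{d-1})(1+\rho)$, we have $\E[e^{|T|/\lambda}\mid X_d=j]\leq2$ for all good $j$. Fix a sign and let
$$ q_j=\E\left[e^{\pm T/\lambda}1_{\{X_d=j\}}\right]. $$
This sequence is log-concave by (L2) and (L3), and $p_j/2\leq q_j\leq2p_j$ for good $j$. Thus the concave function $j\mapsto\log(q_j/M)$ is at most $C$ in absolute value at $j_1,j_2,j_3$. Extrapolating from $j_1,j_2$ when $j\geq j_2$, and from $j_2,j_3$ when $j\leq j_2$, we get
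$$ q_j\leq CM\exp(CM|j-j_0|), \qquad j\in\Z. $$
For a small absolute constant $t\in(0,1)$, H\"older's inequality and \eqref{decay} now give
$$ \E[e^{\pm tT/\lambda}]\leq\sum_jq_j^tp_j^{1-t}\leq CM\sum_j\exp(-M|j-j_0|/8)\leq C. $$
Hence $\|T\|_\psi\leq C\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $T=S-\E[S]$, $\rho=\E|T|$ and $\ell=4kr^{1/k}$. Let $b_j=j/k$ for $0\leq j\leq k$, and define
$$ v(\alpha)=\sum_{i=1}^d\alpha_i\varphi(a_i/\ell), \qquad w(\gamma)=\sum_{j=0}^k\gamma_j\varphi(b_j/\ell). $$
We have $\varphi(0)=0$, and the vectors $\varphi(b_j/\ell)$, $1\leq j\leq k$, are linearly independent. So $w$ is a bijection from $\{\gamma\in\Z^{k+1}:|\gamma|=r\}$ onto a lattice $\Lambda\subset\ell^2$ of rank $k$.

We claim that $\mathrm{dist}(v(X),\Lambda)\leq1$. On $[0,1]$, Lagrange interpolation at $b_0,\dots,b_k$ reproduces $a^p$ exactly for $p\leq k$, and with error at most $\binom p{k+1}$ for $p>k$. Hence the distance from $v(X)$ to the span of $\Lambda$ is at most
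$$ r\sum_{p>k}\binom p{k+1}\ell^{-p}=\frac{r\ell}{(\ell-1)^{k+2}}\leq\frac12. $$
Since $\|\varphi(b_j/\ell)\|\leq2/\ell$, rounding the $k$ coefficients to integers costs at most $k/\ell\leq1/4$. This proves the claim.

Let $Z(v)=\sum_{z\in\Lambda}e^{-\|z-v\|^2/2}$. We use the standard bounds (see \cite{Ba})
\begin{equation}\label{theta}
e^{-\mathrm{dist}(v,\Lambda)^2/2}Z(0)\leq Z(v)\leq Z(0), \qquad v\in\ell^2.
\end{equation}
The upper bound follows from Poisson summation. For the lower bound, translate the nearest lattice point to the origin and pair $z$ with $-z$.

Let $\mu$ be the mass function of $X$. Define a probability measure $\P'$ on pairs $(\alpha,\gamma)$ with $|\gamma|=r$ by
$$ \P'(\alpha,\gamma)\propto\mu(\alpha)e^{-\|w(\gamma)-v(\alpha)\|^2/2}. $$
Primes will refer to this measure, under which we set $S=\langle a,\alpha\rangle$ and $R=\langle b,\gamma\rangle$. By \eqref{theta} and the claim, the law of $\alpha$ under $\P'$ lies between $\mu/2$ and $2\mu$. The first coordinate of $w(\gamma)-v(\alpha)$ is $(R-S)/\ell$. Completing the square therefore gives
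$$ \E'\left[e^{\pm(R-S)/\ell}\mid\alpha\right]=e^{1/2}\,\frac{Z(v(\alpha)\pm e_1)}{Z(v(\alpha))}\leq e. $$
Thus $\|R-S\|'_\psi\leq C\ell$, and $\E'|R-\E[S]|\leq2\rho+C\ell$.

By Lemma \ref{transfer}, Lemma \ref{fixed} applies to $R$ conditioned on $\min_j\gamma_j\geq-N$. Since $\gamma$ has Gaussian tails, we may let $N\to\infty$. It follows that
$$ \|R-\E[S]\|'_\psi\leq CK_0^{k+1}(\rho+\ell), $$
and hence the same bound holds for $\|S-\E[S]\|_\psi'$. Finally, $\|T\|_\psi\leq2\|S-\E[S]\|'_\psi$, because $e^{x/2}-1\leq(e^x-1)/2$ and $\mu$ is at most twice the law of $\alpha$ under $\P'$. This proves \eqref{borell}.

To deduce \eqref{small}, note that the positive and negative parts of $T$ both have mean $\rho/2$. If $\rho\leq r^{1/k}$, Markov's inequality gives $\P(T\geq r^{1/k})\leq1/2$. Otherwise $\E[T^2]\leq2\|T\|_\psi^2\leq8K^{2k}\rho^2$, and the Cauchy--Schwarz inequality gives
$$ \P(T<0)\geq\frac{(\rho/2)^2}{\E[T^2]}\geq\frac1{32K^{2k}}, $$
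completing the proof.
\end{proof}

\section{Proof of Theorem \ref{limit}}\label{sec-limit}

Above the scale $r^{1/6}$, Lemma \ref{transfer} reduces the problem to three coordinates with weights $0$, $1$ and $-1$. The corresponding statistic need not be log-concave. The main step is to prove a substitute for log-concavity, Lemma \ref{three} below.

Let $e_0=(0,0)$, $e_1=(1,0)$, $e_2=(0,1)$ and
$$ H_s=\{(x,y)\in\Z^2:x-y=s\}. $$
Call a summable function $c\colon\Z^2\to(0,\infty)$ \emph{hyperbolic} if, for every $z\in\Z^2$, the matrix $(c(z+e_i+e_j))_{i,j=0}^2$ has at most one positive eigenvalue. For a finitely supported probability measure $\pi$ on $\Z^2$, let
$$ F(\pi)=\sum_z\pi(z)\log\frac{c(z)}{\pi(z)}. $$

We interpolate between two lines $H_s$ by a Schr\"odinger bridge of the ladder process of a simple random walk, using the classical Wiener--Hopf factorization. Convexity of entropy along Schr\"odinger bridges is known for diffusions \cite{Co}, and the local inequality \eqref{local} is a form of entropic independence \cite{AJKPV}. A continuous relative of the result is the log-concavity theorem for normal variance-mean mixtures \cite{Yu}.

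\begin{lemma}\label{bridge}
Let $c$ be hyperbolic, $s\in\Z$ and $n\geq1$. Let $\pi$ and $\pi'$ be finitely supported probability measures on $H_{s-n}$ and $H_{s+n}$ respectively. Assume that the coordinate $y$ is stochastically at least as large under $\pi'$ as under $\pi$. Then
$$ \log\sum_{z\in H_s}c(z)\geq\frac{F(\pi)+F(\pi')}2. $$
\end{lemma}

\begin{proof}
By translation, assume that $s=n$. Let $(Ug)(z)=g(z+e_1)$ and $(Vg)(z)=g(z+e_2)$. Formal power series in $U,V$ act, through finite sums, on functions whose support is bounded above in both coordinates. Let $G=\sum_{j\geq0}C_j(UV)^j$, where $C_j$ are the Catalan numbers, and put $A=UG$. The identity $G=1+UVG^2$ gives
\begin{equation}\label{WH}
G\,(1-U-V)=(1-VG)(1-A).
\end{equation}
The series $G$, $1-VG$ and their inverses contain only monomials $U^iV^j$ with $i\leq j$. Such monomials do not increase $x-y$.

For $z\in H_0$ and $z'\in H_{2n}$, the entry $A^{2n}(z,z')$ is positive exactly when $y(z')\geq y(z)$. By assumption, $\pi$ and $\pi'$ have a coupling supported on such pairs. Jensen's inequality for this coupling shows that the smooth function
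$$ (\xi,\xi')\longmapsto\log\sum_{z,z'}A^{2n}(z,z')e^{\xi(z)+\xi'(z')}-\sum_z\pi(z)\xi(z)-\sum_{z'}\pi'(z')\xi'(z') $$
is bounded below, where $z$ and $z'$ range over the two supports. Its gradient therefore takes arbitrarily small values. In other words, there are $f,g\geq0$, with the same supports as $\pi,\pi'$, such that $f(z)A^{2n}(z,z')g(z')$ is a probability measure whose marginals are arbitrarily close to $\pi$ and $\pi'$.

Extend $f$ to $H_t$, $t>0$, as $(A^*)^tf$, where $A^*$ is the transpose of $A$. Extend $g$ to $H_t$, $t<2n$, as $A^{2n-t}g$, and by zero for $t>2n$. For $0\leq t\leq2n$, the restriction $\pi_t$ of $fg$ to $H_t$ is a finitely supported probability measure, and $\pi_0,\pi_{2n}$ are the two marginals above. By Jensen's inequality, $F(\pi_n)\leq\log\sum_{H_n}c$. It is therefore enough to prove that
\begin{equation}\label{split}
t\longmapsto F(\pi_t)=\sum_{H_t}f\,g\log\frac cg-\sum_{H_t}g\,f\log f
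\end{equation}
is concave on $\{0,\dots,2n\}$.

Let $\Phi=g\log(c/g)$, with $\Phi=0$ where $g=0$. The second difference of the first sum in \eqref{split} is $\sum_{H_t}f\,(1-A)^2\Phi$, where $0\leq t\leq2n-2$. On $\{x-y<2n\}$ we have $(1-A)g=0$, and hence $g=(U+V)g$ by \eqref{WH}. Fix $z$ in $\{x-y\leq2n-2\}$ with $g(z)>0$. Then
$$ \nu_{ij}=\frac{g(z+e_i+e_j)}{g(z)}, \qquad i,j\in\{1,2\}, $$
is a probability measure with both marginals equal to $\nu_i=g(z+e_i)/g(z)$. Writing $M_{ij}=c(z+e_i+e_j)$, we obtain
\begin{align}
\frac{(1-U-V)^2\Phi(z)}{g(z)}&=\sum_{i,j=1}^2\nu_{ij}\log\left(\frac{\nu_i\nu_j}{\nu_{ij}}\cdot\frac{M_{ij}M_{00}}{M_{i0}M_{j0}}\right)\nonumber\\
&\leq\log\sum_{i,j=1}^2\nu_i\nu_j\frac{M_{ij}M_{00}}{M_{i0}M_{j0}}\leq0.\label{local}
\end{align}
The last step is the reverse Cauchy--Schwarz inequality $\langle u,Mu\rangle M_{00}\leq(Mu)_0^2$, valid because $M$ has only one positive eigenvalue, applied to $u=(0,\nu_1/M_{10},\nu_2/M_{20})$. If instead $g(z)=0$, then $(1-U-V)^2\Phi(z)=0$. Now \eqref{WH} gives
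$$ (1-A)^2\Phi=G^2(1-VG)^{-2}(1-U-V)^2\Phi, $$
and $G^2(1-VG)^{-2}$ has non-negative coefficients. Hence $(1-A)^2\Phi\leq0$ on $\{x-y\leq2n-2\}$, and the first sum in \eqref{split} is concave in $t$.

The second difference of the second sum is $\sum_{H_{t+2}}g\,(1-A^*)^2(f\log f)$. Let $u_j=(j+1,j)$, so that $A^*f(z)=\sum_jC_jf(z-u_j)$. If $z\in H_{t+2}$ and $f(z)>0$, then $\nu_{ij}=C_iC_jf(z-u_i-u_j)/f(z)$ is a probability measure with both marginals equal to $\nu_i=C_if(z-u_i)/f(z)$. Therefore
$$ (1-A^*)^2(f\log f)(z)=f(z)\sum_{i,j}\nu_{ij}\log\frac{\nu_{ij}}{\nu_i\nu_j}\geq0. $$
The left-hand side vanishes if $f(z)=0$. So the second sum in \eqref{split} is convex in $t$, which completes the proof.
\end{proof}

\begin{lemma}\label{three}
Let $c$ be hyperbolic, $s\in\Z$ and $n\geq1$. Set $\underline c(z)=\min\{c(z),c(z+(n,n))\}$. Then
$$ \Big(\sum_{H_s}c\Big)^2\geq\Big(\sum_{H_{s-n}}\underline c\Big)\Big(\sum_{H_{s+n}}\underline c\Big). $$
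\end{lemma}

\begin{proof}
Fix $J\geq1$. Let $z_j=(s+j,j)$ and, for $|j|\leq J$, put
\begin{align*}
p_j&=\min\{c(z_j-ne_1),c(z_j+ne_2)\},\\
q_j&=\min\{c(z_j-ne_2),c(z_j+ne_1)\}.
\end{align*}
Let $P=\sum p_j$ and $Q=\sum q_j$. It suffices to prove that $\sum_jc(z_j)\geq\sqrt{PQ}$ and to let $J\to\infty$.

The function $D(t)=\int_{-J}^t(p_{\lfloor u\rfloor}/P-q_{\lfloor u\rfloor}/Q)\,du$ is piecewise linear and vanishes at $-J$ and $J+1$. Divide $[-J,J+1]$ into finitely many intervals such that $D$ vanishes at their endpoints and does not change sign on any of them. For one such interval $I$, let $w_j$ be the length of $I\cap[j,j+1)$, and let
$$ \theta=\frac1P\sum_jw_jp_j=\frac1Q\sum_jw_jq_j. $$
We claim that $\sum_jw_jc(z_j)\geq\theta\sqrt{PQ}$. Summing over the intervals then proves the lemma.

Suppose that $D\geq0$ on $I$. The measures
$$ \pi(z_j-ne_1)=\frac{w_jp_j}{\theta P}, \qquad \pi'(z_j+ne_1)=\frac{w_jq_j}{\theta Q} $$
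satisfy the ordering assumption of Lemma \ref{bridge}. The sequence $(w_j)$ is log-concave. Extend it outside its support to a positive log-concave sequence $(\tilde w_j)$ by geometric tails of small ratio $\varepsilon$. The function $c(x,y)\tilde w_y$ is hyperbolic, since up to a diagonal congruence its matrices are obtained from those of $c$ by decreasing one diagonal entry. For this function, $F(\pi)\geq\log(\theta P)$ and $F(\pi')\geq\log(\theta Q)$. The claim follows from Lemma \ref{bridge} as $\varepsilon\to0$.

If $D\leq0$ on $I$, exchange the roles of $x$ and $y$. The same argument then applies to $\pi(z_j-ne_2)=w_jq_j/(\theta Q)$ and $\pi'(z_j+ne_2)=w_jp_j/(\theta P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
We drop the index of the sequence and assume that $(S-\E[S])/\sigma$ converges in distribution to $\xi$. By \eqref{borell} with $k=6$, these variables have bounded $\psi$-norms. Hence $\xi$ has mean $0$ and variance $1$.

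The Hessian of $\log\E[z^X]$ at $(1,\dots,1)$ is negative semidefinite. This means that
\begin{equation}\label{variance}
\Var(\langle b,X\rangle)\leq\sum_ib_i^2\,\E[X_i]\leq r, \qquad b\in[0,1]^d.
\end{equation}
Fix $\varepsilon>0$, put $\ell=\varepsilon\sigma$, and define the elements of $\ell^2$
$$ v=\sum_i(X_i-\E[X_i])\varphi(a_i/\ell), \qquad w(x,y)=x\varphi(1/\ell)+y\varphi(-1/\ell). $$
By \eqref{variance}, the coordinates of $v$ satisfy $\E[v_p^2]\leq r\ell^{-2p}$. Since $r/\ell^6\to0$, both $v_2/\ell$ and $\sum_{p\geq3}v_p^2$ tend to zero in probability, while $v_1$ converges in distribution to $\xi/\varepsilon$. The coordinates of $w$ satisfy
\begin{equation}\label{coordinates}
w_1=\frac{x-y}\ell, \qquad w_2=\frac{x+y}{\sqrt2\,\ell^2}, \qquad \sum_{p\geq3}w_p^2=O\left(\frac{w_1^2+w_2^2}{\ell^4}\right).
\end{equation}

Let $c(z)=\E[e^{-\|w(z)-v\|^2/2}]$. This function is hyperbolic, by (L4) and Lemma \ref{transfer} applied with $(y_0,y_1,y_2)=(0,1/\ell,-1/\ell)$ and arbitrarily large $N$. Set
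$$ h(u)=\sqrt\pi\,\E\left[e^{-(u-\xi/\varepsilon)^2/2}\right]. $$
We claim that, if $s/\ell\to u$ and $n=O(\ell)$, then in the notation of Lemma \ref{three},
\begin{equation}\label{slices}
\limsup\ \ell^{-2}\sum_{H_s}c\ \leq\ h(u)\ \leq\ \liminf\ \ell^{-2}\sum_{H_s}\underline c.
\end{equation}
On $H_s$ we have $w_1=s/\ell$, and $w_2$ runs through an arithmetic progression of step $\sqrt2/\ell^2$. Hence $\ell^{-2}\sum_{H_s}e^{-(w_2-v_2)^2/2}\to\sqrt\pi$, uniformly in $v_2$. Discarding the coordinates $p\geq3$ gives the first inequality.

For the second inequality, bound the minimum of the two expectations below by the expectation of the minimum. Keep only the points $z\in H_s$ with $|w_2(z)-v_2|\leq B$, where $B$ is fixed. By \eqref{coordinates}, $\|w(n,n)\|\to0$, and $\sum_{p\geq3}(w_p(z)-v_p)^2\to0$ in probability, uniformly over these points. The lower limit is therefore at least
$$ \E\left[e^{-(u-\xi/\varepsilon)^2/2}\right]\cdot\frac1{\sqrt2}\int_{-B}^Be^{-t^2/2}\,dt. $$
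Letting $B\to\infty$ proves \eqref{slices}.

Lemma \ref{three} and \eqref{slices} give $h(u)^2\geq h(u-t)h(u+t)$ for all $u\in\R$ and $t>0$. Since $h$ is continuous, it is log-concave. Thus $\xi+\varepsilon Z$ is log-concave, where $Z$ is an independent standard Gaussian variable. Log-concavity is preserved by weak limits, and a non-degenerate log-concave law has a log-concave density \cite{Bo}. Letting $\varepsilon\to0$ proves the first assertion. The second follows from Gr\"unbaum's inequality.
\end{proof}

\section{Sharpness of Theorems \ref{main} and \ref{limit}}\label{sec-sharp}

So far we have used Lemma \ref{kernel} only with $\omega=\delta_0$. Other choices of $\omega$ give mixtures of Gaussians, and a suitable linear statistic can tell their components apart.

\begin{lemma}\label{mixture}
Let $f(x)=\sum_{p=1}^kb_px^p$ with $b_1=1$. Let $Y$ be a random variable in $[-1,1]$, and let $Z$ be an independent standard Gaussian variable. Let $L=L_r\to\infty$ with $L^{2k}/r\to0$. Then there are Lorentzian random vectors $(X_0,\dots,X_k)$ of degree $r$ and numbers $s_r$ such that, as $r\to\infty$,
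$$ \frac kL\Big(\sum_{j=0}^k\frac jkX_j-s_r\Big)\longrightarrow-f(Y)+\Big(\sum_{p=1}^kpb_p^2\Big)^{1/2}Z $$
in distribution and with all moments.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $f$ and $k$. Using the local inverse of $f$ at $0$, let $x_j=f^{-1}(j/L)=j/L+O(L^{-2})$ for $0\leq j\leq k$. Let $W$ be as in Lemma \ref{kernel}, with
$$ \omega(dy)=\exp\Big(-\sum_{p=1}^k\frac{y^{2p}}{2p}\Big)\P(Y\in dy). $$
Choose $m\in\N^{k+1}$ with $|m|=r$ and $m_j\geq\lfloor r/(k+1)\rfloor$. For $\beta\geq-m$ with $|\beta|=0$, define
\begin{equation}\label{example}
\P(X=m+\beta)\propto W(\beta)\prod_{j=0}^k\frac{m_j!\,m_j^{\beta_j}}{(m_j+\beta_j)!}.
\end{equation}
By Lemma \ref{kernel} and a rescaling of the variables, $X$ is Lorentzian.

Let $\tau_p=\sum_j\beta_jx_j^p$ and $\tau=(\tau_1,\dots,\tau_k)$. We have $x_0=0$, and the matrix $((Lx_j)^p)_{p,j=1}^k$ tends to the invertible matrix $(j^p)$. Hence $\beta\mapsto\tau$ maps $\{\beta\in\Z^{k+1}:|\beta|=0\}$ bijectively onto a lattice in $\R^k$ with a basis of vectors of length $O(1/L)$. Moreover,
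$$ \max_j|\beta_j|=O(L^k\|\tau\|), \qquad\text{and so}\qquad \sum_{p>k}|\tau_p|=O(\|\tau\|/L). $$
Expanding the logarithms in the definition of $W$, we find
\begin{align*}
W(\beta)&=\int\exp\Big(-\sum_{p\geq1}\frac{\tau_p^2+2\tau_py^p}{2p}\Big)\omega(dy)\\
&=\E\Big[\exp\Big(-\sum_{p=1}^k\frac{(\tau_p+Y^p)^2}{2p}\Big)\Big]\exp\left(O\left(\frac{1+\|\tau\|^2}L\right)\right).
\end{align*}
The product in \eqref{example} is at most $1$. For bounded $\tau$ we have $\beta=o(\sqrt r)$, so the constraint $\beta\geq-m$ holds and the product tends to $1$ uniformly. The weights in \eqref{example} thus converge locally uniformly in $\tau$, and they are dominated by a fixed Gaussian function.

By convergence of Riemann sums, $\tau$ converges in distribution and with all moments to $(-Y^p+\sqrt p\,Z_p)_{p\leq k}$, where the $Z_p$ are independent standard Gaussian variables, independent of $Y$. It remains to note that
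$$ \frac1L\sum_jj\beta_j=\sum_j\beta_jf(x_j)=\sum_{p=1}^kb_p\tau_p, $$
and to take $s_r=\sum_jjm_j/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
\begin{enumerate}
\item Take $f(x)=\sum_{p=1}^kx^p/p$ and $h_k=\sum_{p=1}^k1/p$. Then $f$ maps $[0,1]$ bijectively onto $[0,h_k]$, and $\sum_ppb_p^2=h_k$. Given a random variable $\xi$ in $[-1,0]$, choose $Y=f^{-1}(-h_k\xi)$. The limit in Lemma \ref{mixture}, divided by $h_k$, is
\begin{equation}\label{noisy}
\xi+h_k^{-1/2}Z.
\end{equation}
Since $h_k\to\infty$, a diagonal argument gives the law of $\xi$, with convergence of all moments. An affine change of variable gives all compactly supported laws, and a second diagonal argument gives all laws.

\item Let $\P(\xi=-1)=\eta/2$ and $\P(\xi=0)=1-\eta/2$, where we may assume $\eta<1$. For a large fixed $k$, the variable \eqref{noisy} is below its mean with probability less than $\eta$. Take $\theta=1/(4k)$ and $L=r^{1/(3k)}$. The limit law has no atoms and $r^\theta/L\to0$, so the result follows from Lemma \ref{mixture}.

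\item Take $k=3$ and $f(x)=x+x^3/3$. Let $Y$ be uniform on $\{-1,1\}$, and let $L$ be the appropriate constant multiple of $\sigma_r$. Then $L^6/r\to0$. The limit in Lemma \ref{mixture} is the equal mixture of two Gaussian laws with means $\pm4/3$ and variance $4/3$. Its density is proportional to $e^{-3x^2/8}\cosh x$. This function has a strict local minimum at $0$, where the second derivative of its logarithm equals $1/4$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
The equivalence follows from \eqref{small} and the second part of Theorem \ref{universal}.

Assume that $\delta_r/r^{1/6}\to\infty$. If $\Var(S)\leq\delta_r^2$, Cantelli's inequality gives $\P(S<\E[S]+\delta_r)\geq1/2$. Theorem \ref{limit} applies to any sequence with $\Var(S)>\delta_r^2$. Hence $\liminf c(r,\delta_r)\geq1/e$.

If also $\delta_r/\sqrt r\to0$, choose $L=L_r$ with $\delta_r/L\to0$ and $L/\sqrt r\to0$. Let
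$$ \P(S=j)\propto\binom rje^{j/L}, \qquad 0\leq j\leq r/2. $$
The vector $(S,r-S)$ is Lorentzian, since $\P(S=j)/\binom rj$ is log-concave \cite[Example 2.26]{BH}. The variable $(r/2-S)/L$ converges, together with its mean, to a standard exponential variable. Therefore $\P(S<\E[S]+\delta_r)\to1/e$.
\end{proof}

\end{document}
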